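\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Powers, rotations and inverses of epsilon-hypercyclic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the rigidity theorems of linear dynamics break down for $\eps$-hypercyclic operators, however small $\eps$ is. On $c_0$ and $\ell^p$ we describe all possible sequences of $\eps$-hypercyclicity thresholds of the powers of an operator. On a class of spaces which includes the separable infinite dimensional $L^p$ and $C(K)$ spaces, we construct $\eps$-hypercyclic operators whose $\eps$-hypercyclic vectors are nowhere dense and none of whose higher powers is $\delta$-hypercyclic for any $\delta<1$. Inverses and rotations also fail, but almost every rotation of an $\eps$-hypercyclic operator is $3\eps$-hypercyclic. Finally, a hypercyclic operator satisfies the $\eps$-Hypercyclicity Criterion for some $\eps<1$ only if it satisfies the Hypercyclicity Criterion.
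\end{abstract}

\maketitle
\noindent\textbf{MSC2020:} Primary: 47A16. Secondary: 47B37.\\
\noindent\textbf{Key words and phrases:} $\eps$-hypercyclic operator, Ansari's theorem, Le\'on--M\"uller theorem, $\eps$-Hypercyclicity Criterion.

\section{Introduction}

Let $T$ be a bounded operator on a separable infinite dimensional Banach space $X$. It is called hypercyclic if some orbit $\{T^nx:n\in\N\}$ is dense in $X$. Much of linear dynamics rests on a few rigidity theorems. If $T$ is hypercyclic, then by Birkhoff's transitivity theorem its hypercyclic vectors form a residual set, and $T^{-1}$ is hypercyclic whenever it exists. Every power $T^q$ is hypercyclic (Ansari \cite{An}), and so is every rotation $\lambda T$, $|\lambda|=1$ (Le\'on-Saavedra and M\"uller \cite{LM}). Moreover, if a finite union of orbits is dense, then one of them is dense (Costakis \cite{Co}, Peris \cite{Pe}). We refer to \cite{BM} for these results.

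How much of this theory survives when an error is allowed? Feldman \cite{F1} proved that a bounded error changes nothing: an operator having an orbit within a fixed distance of every vector is hypercyclic. Badea, Grivaux and M\"uller \cite{BGM} considered relative errors.

\begin{defn}
Let $\eps>0$. A vector $x$ is $\eps$-hypercyclic for $T$ if every $y\neq0$ satisfies $\|T^nx-y\|\le\eps\|y\|$ for some $n\in\N$. If there is such a vector, $T$ is called $\eps$-hypercyclic. The threshold of $T$ is
\[\tau(T):=\inf\{\eps>0: T\text{ is $\eps$-hypercyclic}\}\in[0,1].\]
\end{defn}

It is proved in \cite{BGM} that $\tau(T)=0$ if and only if $T$ is hypercyclic, and that $\ell^1$ supports operators with arbitrarily small positive threshold. Bayart \cite{B1} did the same on the Hilbert space. Tapia-Garc\'ia \cite{T} introduced an $\eps$-Hypercyclicity Criterion and obtained examples on every separable space with a complemented copy of $c_0$ or $\ell^p$. Later, Bayart \cite{B2} showed that the threshold can take any value, and F\'avaro, Pellegrino, Pinto and Ribeiro \cite{FPPR} that any value can be attained. All these examples are built from operator weighted backward shifts. As far as we know, none of the rigidity theorems has been decided for $\eps$-hypercyclicity.

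In this work we show that each of them fails for every $\eps>0$. For powers the answer is complete. Obviously $\tau(T^d)\le\tau(T^q)$ when $d$ divides $q$. Our main result says that, unless $T$ is hypercyclic, there is no other constraint.

\begin{thm}\label{powers}
Let $X$ be $c_0(\N)$ or $\ell^p(\N)$, $1\le p<\infty$, over the real or complex field, and let $(\theta_q)_{q\ge1}\subset[0,1]$. The following are equivalent.
\begin{enumerate}
\item There is an operator $T$ on $X$ such that $\tau(T^q)=\theta_q$ for all $q\ge1$.
\item Either $\theta_q=0$ for all $q$, or $\theta_1>0$ and $\theta_d\le\theta_q$ whenever $d$ divides $q$.
\end{enumerate}
\end{thm}

Constant sequences give back the theorem of \cite{B2} on these spaces. The opposite extreme occurs on many more spaces, together with the failure of Birkhoff's theorem.

\begin{thm}\label{general}
Let $Z$ be a separable Banach space. Assume that some complemented subspace of $Z$ has a normalized unconditional basis whose forward shift is continuous. Then, for every $\eps\in(0,1)$, there is an $\eps$-hypercyclic operator $R$ on $Z$ such that, for every $\delta\in(0,1)$:
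\begin{enumerate}
\item no power $R^q$, $q\ge2$, is $\delta$-hypercyclic;
\item the set of $\delta$-hypercyclic vectors of $R$ is nowhere dense;
\item $R$ does not satisfy the $\delta$-Hypercyclicity Criterion.
\end{enumerate}
\end{thm}

For rotations a weaker statement survives. Its exceptional sets are the $H$-sets of Rajchman, a classical family of Lebesgue null subsets of the unit circle $\TT$ (see Section \ref{prelim}).

\begin{thm}\label{rotations}
Assume that the scalars are complex.
\begin{enumerate}
\item If $T$ is $\eps$-hypercyclic, $\eps<1/3$, then $\lambda T$ is $3\eps$-hypercyclic for all $\lambda\in\TT$ outside a countable union of $H$-sets.
\item Let $X$ be $c_0(\N)$ or $\ell^p(\N)$. For every $H$-set $E$ there is $c>0$ such that, for every $\eps\in(0,1)$, some $\eps$-hypercyclic operator $T$ on $X$ satisfies $\tau(\lambda T)\ge c$ for all $\lambda\in E\setminus\{1\}$. For an arbitrary countable set $E\subset\TT$, the same holds with $c=1$.
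\end{enumerate}
\end{thm}

Inverses are treated in Proposition \ref{inverse}. Our last result shows that the criterion of \cite{T} is not necessary even for hypercyclic operators, since some of them fail the Hypercyclicity Criterion \cite{RR,BM1}.

\begin{thm}\label{criteria}
A hypercyclic operator satisfies the $\eps$-Hypercyclicity Criterion for some $\eps\in(0,1)$ if and only if it satisfies the Hypercyclicity Criterion.
\end{thm}

Let us comment on the method. We realize $T$ as multiplication by the variable on a space of polynomials and prescribe one orbit at sparse times. This scheme goes back to Read \cite{R}, and our version is modelled on those of de la Rosa and Read \cite{RR} and of Bayart and Matheron \cite{BM1}. The idea of placing the error along a new basis vector comes from \cite{BGM}. The difficulty is that Theorem \ref{powers} is a statement about all orbits, not only the prescribed one. The new ingredient is Theorem \ref{rigidity}: any orbit that comes near certain directions does so at the prescribed times, up to a fixed delay, and with at least the prescribed relative error. We also mention that Shkarin \cite{Sh} disproved Ansari's theorem for a different weak notion, $1$-weak hypercyclicity.

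Section \ref{prelim} fixes the notation. Section \ref{sec rigidity} contains the construction and the study of its orbits. Theorems \ref{powers} and \ref{general} are proved in Section \ref{sec powers}, rotations and inverses are discussed in Section \ref{sec rotations}, and Theorem \ref{criteria} is proved in Section \ref{sec criterion}. Two simple facts are postponed to the last section.

\section{Notation and Preliminaries}\label{prelim}

All Banach spaces are separable and infinite dimensional, $\K$ is the scalar field and $\N=\{0,1,\dots\}$. The letter $C$ stands for constants which do not depend on the running indices. We use freely that, if $\inf_n\|T^nx-y\|\le\delta\|y\|$ for all $y$ in a dense set, then $x$ is $\delta'$-hypercyclic for every $\delta'>\delta$.

For a polynomial or power series $f=\sum_if_it^i$ and $s>0$, we set
\[|f|_s:=\sum_i|f_i|s^i,\qquad |f|:=|f|_2,\qquad [f]_{\ge n}:=\sum_{i\ge n}f_it^i,\qquad [f]_{<n}:=f-[f]_{\ge n}.\]
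These norms are submultiplicative, and $|t^nf|_s=s^n|f|_s$.

\begin{defn}[\cite{T}]
An operator $T$ on $X$ satisfies the $\eps$-Hypercyclicity Criterion if there are a dense set $\D_1$, vectors $y_k,h_k\in X$ and an increasing sequence $(n(k))_k\subset\N$ such that
\begin{enumerate}
\item each $y\ne0$ satisfies $\|y_k-y\|\le\eps\|y\|$ for infinitely many $k$;
\item $T^{n(k)}x\to0$ for all $x\in\D_1$;
\item $h_k\to0$ and $T^{n(k)}h_k-y_k\to0$.
\end{enumerate}
\end{defn}

In \cite{T}, $h_k$ is denoted by $S_{n(k)}y_k$. It is proved there that such an operator is $\delta$-hypercyclic for all $\delta>\eps$, and that the Hypercyclicity Criterion implies this criterion for every $\eps$.

We need two more known results. First, every space supports a mixing operator $S$, that is, $S^n(U)\cap V\neq\emptyset$ for all large $n$ whenever $U,V$ are nonempty open sets \cite{Gr}. Second, $T$ satisfies the Hypercyclicity Criterion if and only if, for all nonempty open sets $U,V$ and every neighbourhood $W$ of $0$, there is $n$ such that $T^n(U)\cap W$ and $T^n(W)\cap V$ are both nonempty; see \cite{BG} or \cite[Chapter 4]{BM}.

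\begin{defn}
A set $E\subset\TT$ is an $H$-set if there are a nonempty open arc $I$ and an increasing sequence $(n_k)_k\subset\N$ such that $\lambda^{n_k}\notin I$ for all $\lambda\in E$ and all $k$.
\end{defn}

These sets are sets of uniqueness for trigonometric series, and in particular they are Lebesgue null \cite{KL}.

\section{An operator with rigid orbits}\label{sec rigidity}

In this section $X$ has a normalized $1$-unconditional basis $(e_n)_{n\ge0}$ whose forward shift $e_n\mapsto e_{n+1}$ is continuous. We write $e_n^*$ for the coordinate functionals and $c_{00}$ for the finitely supported vectors. Thus $|e_n^*(y)|\le\|y\|\le\|y\|_1:=\sum_i|e_i^*(y)|$, and $e_n^*(y)\to0$ for every $y\in X$.

\begin{thm}\label{rigidity}
Let $\kappa>0$, let $(v_k)_{k\ge1}\subset c_{00}\setminus\{0\}$ and let $r_k\ge\kappa\|v_k\|$. Choose integers $b_1<b_2<\cdots$ successively, subject only to the condition that each $b_k$ is large enough in terms of these data and of the previous choices. Then there are an operator $T$ on $X$, a meager set $\A\subset X$, maps $a:\A\to\K\setminus\{0\}$ and $\nu:\A\to\N$, and positive numbers $\eta_m\to0$ with the following properties.
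\begin{enumerate}
\item[(A)] $T^{b_k}e_0=v_k+r_ke_{b_k}$ for all $k\ge1$.
\item[(B)] Let $z\in X$, $m\ge1$, $n_j\to\infty$ and $y_j:=T^{n_j}z$. Assume that $\inf_j\|y_j\|>0$ and
\[|e^*_{b_m}(y_j)|\ge2\eta_m\|y_j\|\quad\text{for all }j.\]
Then $z\in\A$ and, for all large $j$, there is $k_j$ such that $n_j=b_{k_j}-\nu(z)$. Moreover, the scalars $a_j:=e^*_{b_{k_j}}(y_j)/r_{k_j}$ converge to $a(z)$ and, for large $j$,
\begin{gather}
|e^*_{b_m}(y_j)-a_je^*_{b_m}(v_{k_j})|\le\eta_m\|y_j\|,\label{B1}\\
\eta_m\|y_j\|\le|a_j|\,\|v_{k_j}\|\le\|y_j\|/\kappa.\label{B2}
\end{gather}
\end{enumerate}
\end{thm}

The proof has two parts. We first define $T$, and then we study its orbits in four steps.

\medskip
\textbf{First part.} Set $b_0=0$, $r_0=1$, $V_0=0$ and $\Phi_0=1$. Let $k\ge1$, and assume that $b_l$ and monic polynomials $\Phi_l$ of degree $b_l$ are defined for $l<k$. For $n\in\N$, take the largest $l<k$ with $b_l\le n$ and put
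\begin{equation}\label{basis}
E_n:=\frac{t^{n-b_l}\Phi_l}{r_l\,4^{n-b_l}}.
\end{equation}
Let $V_k:=\sum_ne_n^*(v_k)E_n$. Choose any integer
\begin{equation}\label{growth}
b_k\ge\max\big\{10^4,\ 4^{b_{k-1}},\ 4^{\deg V_k},\ |V_k|_4,\ \|v_k\|_1,\ r_k,\ 1/r_k\big\},
\end{equation}
and set $\Phi_k:=t^{b_k}-V_k$. Later stages do not change $E_n$ for $n<b_k$. In the end, \eqref{basis} holds whenever $b_l\le n<b_{l+1}$, and $\deg E_n=n$.

We identify $c_{00}$ with $\K[t]$ through $e_n=E_n$, and we let $T$ be multiplication by $t$. Then $e_0=1$, $v_k=V_k$ and $r_ke_{b_k}=\Phi_k$, which gives (A). A polynomial of degree less than $n$ is a vector supported in $[0,n)$.

Put $N_k:=b_{k+1}-b_k$. By \eqref{growth}, $b_{k-1}$ and $\deg V_k$ are at most $b_k/1000$, and $r_l,1/r_l\le b_k$ for $l\le k$, $k\ge1$. For $y\in X$, we encode the $k$-th block of $y$ by the polynomial
\[P_ky:=\sum_{i<N_k}\frac{e^*_{b_k+i}(y)}{r_k4^i}\,t^i,\]
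so that $y=\sum_k\Phi_kP_ky$. For all $i,J\in\N$,
\begin{equation}\label{decay}
|(P_ky)_i|\le4^{-i}\|y\|/r_k,\qquad |[P_ky]_{\ge J}|\le2^{1-J}\|y\|/r_k.
\end{equation}
Further, for every polynomial $f$ and $s\in\{2,4\}$,
\begin{equation}\label{division}
\frac12\sum_ks^{b_k}|P_kf|_s\le|f|_s\le2\sum_ks^{b_k}|P_kf|_s.
\end{equation}
Indeed, $|V_k|_s\le s^{b_k}/2$, which gives the second inequality. It also shows that, if $f=\Phi_kg+h$ with $\deg h<b_k$, then
\[|f|_s\ge|t^{b_k}g+h|_s-|V_kg|_s\ge\tfrac12s^{b_k}|g|_s+|h|_s.\]
The first inequality follows by successive divisions.

We shall also use a weaker norm. Let $\omega_k:=2^{-b_k/3}$ and
\[\|y\|_*:=\sum_k\omega_k|P_ky|.\]
This is a weighted $\ell^1$ norm, with $\|e_{b_k+i}\|_*=\omega_k/(r_k2^i)$ for $i<N_k$. Let $X_*$ be the corresponding sequence space. By \eqref{decay} and \eqref{division}, for $y\in X$, $f\in\K[t]$, $x\in X_*$ and $i<N_k$,
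\begin{equation}\label{weak}
\|y\|_*\le3\|y\|,\qquad\|f\|_*\le2|f|,\qquad|e^*_{b_k+i}(x)|\le r_k2^i\omega_k^{-1}\|x\|_*.
\end{equation}

\textbf{Second part.} \textit{Step 1: $T$ is bounded for both norms.}

\begin{prop}\label{bounded}
The map $T$ extends to a bounded operator on $X$, and to an operator of norm at most $2$ on $X_*$. Moreover, with $\beta_m:=2b_m2^{-b_m/6}$,
\begin{equation}\label{cokernel}
|e^*_{b_m}(Tx)|\le\beta_m\|x\|_*\quad\text{for all }x\in X_*\text{ and }m\ge1.
\end{equation}
\end{prop}

\begin{proof}
If $n+1$ is not one of the $b_k$, then $Te_n=4e_{n+1}$ and $\|Te_n\|_*=2\|e_n\|_*$. If $n=b_{k+1}-1$, then $Te_n=u_k/(r_k4^{N_k-1})$, where
\[u_k:=t^{N_k}\Phi_k=\Phi_{k+1}+V_{k+1}-t^{N_k}V_k.\]
The polynomial $t^{N_k}V_k$ has degree less than $b_{k+1}$, and it equals $\Phi_k\,t^{N_k-b_k}V_k+t^{N_k-b_k}V_k^2$. Applying \eqref{division} to the second summand, we get
\[\sum_{l\le k}|P_l(t^{N_k}V_k)|_s\le3b_k^2s^{N_k-b_k},\qquad s\in\{2,4\}.\]

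Take $s=4$. Since $\|f\|_1=\sum_lr_l|P_lf|_4$, we obtain $\|u_k\|\le2b_{k+1}+3b_k^34^{N_k-b_k}$. Hence $\sum_k\|Te_{b_{k+1}-1}\|<\infty$. So $T$ is the sum of a nuclear operator and of four times the forward shift composed with a coordinate projection. In particular, it is bounded on $X$.

Take $s=2$. Then $\|u_k\|_*\le3b_{k+1}+3b_k^22^{N_k-b_k}$. For $n=b_{k+1}-1$ it follows that
\[\frac{\|Te_n\|_*}{2\|e_n\|_*}=\frac{\|u_k\|_*}{\omega_k2^{N_k}}\le3b_{k+1}2^{b_k/3-N_k}+3b_k^22^{-2b_k/3}\le2^{-b_k/2}.\]
As $X_*$ is a weighted $\ell^1$ space, $T$ has norm at most $2$ on it.

For the same reason, it suffices to check \eqref{cokernel} for $x=e_n$. The left side vanishes unless $n=b_{k+1}-1$ with $k\ge m-1$. If $k\ge m$, we use \eqref{weak} and the last display. If $k=m-1$, then $e^*_{b_m}(u_k)=r_m$, and
\[|e^*_{b_m}(Te_n)|/\|e_n\|_*=2r_m\omega_{m-1}^{-1}2^{-N_{m-1}}\le\beta_m.\qedhere\]
\end{proof}

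\textit{Step 2: the set $\A$.} For $M\ge1$, let $\G_M$ be the set of power series $G$ with $|G_i|\le M4^{-i}$ for all $i$. It is compact for $|\cdot|$. Let $\G:=\bigcup_M\G_M$. For $G\in\G$ we define
\[\widehat G:=\sum_iG_iT^ie_0\in X_*.\]
The map $G\mapsto\widehat G$ is linear, it is the identity on polynomials, and $\|\widehat G\|_*\le|G|$.

\begin{prop}\label{visible}
For each $M$ there are $C$ and $n_0$ with the following property. If $\gamma\in\G_M$, $\gamma_0=1$, $n\ge n_0$ and $b_l\le n<b_{l+1}$, then
\[\|T^n\widehat\gamma\|_*\le Cr_l2^{n-b_l}\quad\text{and}\quad|e_n^*(T^n\widehat\gamma)|\ge\tfrac12r_l4^{n-b_l}.\]
In particular, $G\mapsto\widehat G$ is injective on $\G$.
\end{prop}

\begin{proof}
Assume that $l\ge1$. By (A) and \eqref{weak}, $\|t^{b_l}\|_*\le3(1+1/\kappa)r_l$. Hence $\|t^n\|_*\le Cr_l2^{n-b_l}$. Since $T^n\widehat\gamma=\sum_i\gamma_iT^i(t^n)$ and $|\gamma|\le2M$, the first inequality follows.

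Let $i<b_l/2$, and let $l'\in\{l,l+1\}$ satisfy $b_{l'}\le n+i<b_{l'+1}$. Then
\[t^{n+i}=r_{l'}4^{n+i-b_{l'}}e_{n+i}+t^{n+i-b_{l'}}V_{l'},\]
and the last term has degree less than $n$. So $e_n^*(t^{n+i})$ equals $r_l4^{n-b_l}$ if $i=0$, and $0$ otherwise. The terms with $i\ge b_l/2$ contribute to $T^n\widehat\gamma$ a vector of $*$-norm at most $C2^{-b_l/2}r_l2^{n-b_l}$. By \eqref{weak}, its $n$-th coordinate has modulus at most $Cb_l2^{-b_l/6}r_l4^{n-b_l}$. This gives the second inequality when $n$ is large.

Finally, a nonzero $G\in\G$ can be written as $at^\nu\gamma$, with $a\ne0$, $\gamma\in\G$ and $\gamma_0=1$. Then $T^{b_l-\nu}\widehat G=aT^{b_l}\widehat\gamma\neq0$ for large $l$.
\end{proof}

Let $\A$ be the set of nonzero vectors $z\in X$ of the form $\widehat G$, with $G\in\G$. This $G$ is unique, and we denote its lowest nonzero term by $a(z)t^{\nu(z)}$.

Let us check that $\A$ is meager. The set $X\cap\widehat{\G_M}$ is convex, symmetric and closed in $X$, because $\widehat{\G_M}$ is compact in $X_*$. If it had an interior point, there would be $\rho>0$ such that it contains $\rho e_{b_k}=\rho\Phi_k/r_k$ for all $k$. By injectivity, the coefficient of $t^{b_k}$ would give $\rho/r_k\le M4^{-b_k}$. This contradicts $r_k\le b_k$ for large $k$.

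\medskip
\textit{Step 3: an arbitrary orbit at a large time.}

\begin{prop}\label{large time}
Let $z\in X$ and let $n$ be large enough. Define $k$ by $b_k\le8n<b_{k+1}$, and set
\[y:=T^nz,\qquad g:=P_ky,\qquad h:=\sum_{l<k}\Phi_lP_ly,\qquad\Delta:=2^{-b_k/10}(\|y\|+\|z\|).\]
Then there is a polynomial $F$ such that
\[\|z-F\|_*\le\Delta,\qquad|h-V_kg|\le\Delta,\qquad|t^nF-t^{b_k}g|\le\Delta.\]
\end{prop}

\begin{proof}
We may assume that $z\neq0$. Let $J:=\lceil b_{k+1}/2\rceil$ and
\[F:=\sum_{l<k}\Phi_lP_lz+\Phi_k[P_kz]_{<J}.\]
By \eqref{decay}, $\|z-F\|_*\le Cb_{k+1}2^{-b_{k+1}/3}\|z\|$, which is $o(\Delta)$.

The polynomial $H:=\Phi_kg+h$ is the restriction of $y$ to $[0,b_{k+1})$, and $\deg(t^nF)<b_{k+1}$. Therefore
\[\|H-t^nF\|_*\le\|T^n(z-F)\|_*\le2^n\|z-F\|_*.\]
If $\deg f<b_{k+1}$, then \eqref{division} gives $|f|\le2\cdot2^{4b_k/3}\|f\|_*\le2b_{k+1}\|f\|_*$. Since $n<b_{k+1}/8$, we get
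\begin{equation}\label{HF}
|H-t^nF|\le Cb_{k+1}^22^{-5b_{k+1}/24}\|z\|=o(\Delta).
\end{equation}

Write $H=t^{b_k}g+w$, where $w:=h-V_kg$. By \eqref{HF}, it only remains to show that $|w|=o(\Delta)$. Let $L:=\lceil b_k/8\rceil$. Both $t^nF$ and $t^{b_k}g$ are divisible by $t^L$. So $[w]_{<L}=[H-t^nF]_{<L}$, and its norm is $o(\Delta)$. On the other hand, \eqref{decay} and \eqref{growth} yield
\begin{align*}
|[h]_{\ge L}|&\le|\Phi_{k-1}|\,\big|[P_{k-1}y]_{\ge L-b_{k-1}}\big|\le4b_k^22^{-L}\|y\|,\\
|[V_kg]_{\ge L}|&\le|V_k|\,\big|[g]_{\ge L-\deg V_k}\big|\le2b_k^32^{-L}\|y\|.
\end{align*}
Both bounds are $o(\Delta)$.
\end{proof}

\textit{Step 4: proof of} (B).

\begin{proof}[End of the proof of Theorem \ref{rigidity}]
Set $\eta_m:=2\beta_m/\kappa$, and let $z$, $m$, $(n_j)_j$ be as in (B). In particular, $z\neq0$. For large $j$ we apply Proposition \ref{large time} with $n=n_j$, omitting the index $j$ where possible. This defines $k=k_j\to\infty$. The constant term of $g$ is $a_j=e^*_{b_k}(y)/r_k$. Since $\inf_j\|y_j\|>0$, we have $\Delta\le C2^{-b_k/10}\|y\|$.

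For $k>m$, \eqref{weak} gives
\[e^*_{b_m}(y)=e^*_{b_m}(h)=\sum_{i\ge0}g_i\,e^*_{b_m}(T^iv_k)+o(\|y\|).\]
By \eqref{decay} and Proposition \ref{bounded}, the terms with $i\ge1$ add up, in modulus, to at most
\[\sum_{i\ge1}\frac{4^{-i}\|y\|}{r_k}\,\beta_m2^{i-1}\,\frac{3r_k}{\kappa}=\frac34\eta_m\|y\|.\]
This proves \eqref{B1}. The first inequality in \eqref{B2} follows from \eqref{B1} and the hypothesis of (B). The second one holds because $\kappa|a_j|\|v_k\|\le|a_j|r_k\le\|y\|$.

It remains to identify the times and the limit of $(a_j)_j$. By \eqref{B2}, $\|y\|/r_k\le M|a_j|$ with $M:=1/(\kappa\eta_m)$. Thus
\[\gamma^{(j)}:=g/a_j\in\G_M\qquad\text{and}\qquad\Delta/|a_j|\le Cb_k2^{-b_k/10}.\]
If $n>b_k$, the coefficient of $t^{b_k}$ in $t^nF-t^{b_k}g$ is $-a_j$, whence $|a_j|\le\Delta$. This is impossible for large $j$. So $\nu_j:=b_k-n$ lies in $[0,b_k)$. Dividing by $t^n$, we get $|F-t^{\nu_j}g|\le\Delta$. Consequently,
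\begin{equation}\label{approx}
z/a_j=T^{\nu_j}\widehat{\gamma^{(j)}}+x_j,\qquad\text{with }\|x_j\|_*\le Cb_k2^{-b_k/10}.
\end{equation}

We claim that $(\nu_j)_j$ is bounded. Otherwise, $\nu_j\to\infty$ along a subsequence. Let $b_l\le\nu_j<b_{l+1}$. Then $l<k$, so $1/r_l$ and $1/\omega_l$ are at most $b_k$. By \eqref{approx} and \eqref{weak}, $\|x_j\|_*=o(r_l)$ and $|e^*_{\nu_j}(x_j)|=o(r_l2^{\nu_j-b_l})$. Proposition \ref{visible} now gives, for large $j$ in the subsequence,
\[\|z\|_*\le C|a_j|r_l2^{\nu_j-b_l}\qquad\text{and}\qquad|e^*_{\nu_j}(z)|\ge\tfrac14|a_j|r_l4^{\nu_j-b_l}.\]
Hence $|e^*_{\nu_j}(z)|\ge\|z\|_*/(4C)>0$. This is absurd, since the coordinates of $z$ tend to $0$.

Therefore, every subsequence has a further subsequence along which $\nu_j$ is a constant $\nu$ and $\gamma^{(j)}$ converges to some $\gamma\in\G_M$ with $\gamma_0=1$. By \eqref{approx}, $z/a_j$ converges in $X_*$ to $T^\nu\widehat\gamma$, which is nonzero by Proposition \ref{visible}. So $a_j$ converges to some $a\ne0$, and $z=\widehat{at^\nu\gamma}$. Thus $z\in\A$, $\nu=\nu(z)$ and $a=a(z)$. As these values do not depend on the subsequence, $\nu_j=\nu(z)$ for large $j$ and $a_j\to a(z)$.
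\end{proof}

\section{Powers of epsilon-hypercyclic operators}\label{sec powers}

We start with a consequence of Theorem \ref{general}.

\begin{cor}
The conclusion of Theorem \ref{general} holds on every separable space with a complemented copy of $c_0(\N)$ or $\ell^p(\N)$, $1\le p<\infty$. This includes the separable infinite dimensional $L^p$ and $C(K)$ spaces. Moreover, on these spaces and for every $\eps\in(0,1)$, there is an operator $S$ with $\tau(S)=1$ having two orbits whose union meets the closed ball of center $y$ and radius $\eps\|y\|$ for every $y\neq0$.
\end{cor}

\begin{proof}
The canonical bases of $c_0(\N)$ and $\ell^p(\N)$ have continuous forward shifts. For the classical spaces, see \cite[Section 4]{T}. For the last statement, take $S=R^2$ and the orbits of $x$ and $Rx$, where $x$ is $\eps$-hypercyclic for $R$.
\end{proof}

The idea of the proofs is to impose different arithmetic rules on the times $b_k$ at different scales of $\|v_k\|$. For $j\ge1$, set
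\[s_j:=(j!)^2\qquad\text{and}\qquad I_j:=[s_j/j,\ js_j].\]
The intervals $I_j$ are pairwise disjoint. We also fix a countable set $\D\subset c_{00}\setminus\{0\}$ which is dense in $X$.

\begin{rem}\label{window}
In Theorem \ref{rigidity}(B), let $j$ run through an infinite set of integers, and assume that $\|y_j\|/s_j$ stays between two positive constants. Then $n_j\to\infty$ and $\inf_j\|y_j\|>0$ hold automatically. Moreover, by \eqref{B2} and since $a_j\to a(z)\ne0$, we have $\|v_{k_j}\|\in I_j$ for all large $j$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{powers}]
If $d$ divides $q$, the orbit of a vector under $T^d$ contains its orbit under $T^q$. If $\tau(T)=0$, then $T$ is hypercyclic by \cite{BGM}, and so are its powers by \cite{An}. Hence (1) implies (2). For the converse, a hypercyclic operator gives the zero sequence, and $T=0$ gives the sequence with $\theta_1=1$. So we assume that $0<\theta_1<1$.

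We endow $\K^2$ with the norm $\|(\alpha,\beta)\|:=\|\alpha e_0+\beta e_1\|$. As in \cite{B2}, we consider
\[\Theta(\kappa):=\min_{\alpha\in\K}\|(\alpha-1,\kappa\alpha)\|=\frac{\kappa}{\|(\kappa,1)\|_{p'}},\]
where $p'$ is the conjugate exponent, and $p'=1$ for $c_0(\N)$. Let $\mathcal Q:=\{q:\theta_q<1\}$. For $q\in\mathcal Q$ there is a unique $\kappa_q>0$ with $\Theta(\kappa_q)=\theta_q$, and $\kappa_q$ increases with $\theta_q$. In particular, $\kappa_q\ge\kappa_1$.

Let $(v_k,d_k)_{k\ge1}$ list each element of $\D\times\mathcal Q$ infinitely often. Let $(q_j,i_j)_{j\ge1}$ list each pair $(q,i)$ with $0\le i<q$ infinitely often. We apply Theorem \ref{rigidity} with $\kappa=\kappa_1$ and $r_k=\kappa_{d_k}\|v_k\|$. We choose $b_k$ to be a multiple of $d_k$ satisfying the following rule:
\begin{equation}\label{rule}
\text{if }\|v_k\|\in I_j\text{ and }\theta_{d_k}<\theta_{q_j},\text{ then }b_k\not\equiv i_j\pmod{q_j}.
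\end{equation}
There are arbitrarily large such integers. Indeed, at most one $j$ is concerned, and $\theta_{d_k}<\theta_{q_j}$ implies that $q_j$ does not divide $d_k$. So two consecutive multiples of $d_k$ are different modulo $q_j$.

Let us prove that $\tau(T^q)\le\theta_q$. We may assume that $q\in\mathcal Q$. Let $\alpha$ attain the minimum in $\Theta(\kappa_q)$, let $y\in c_{00}$ and let $v\in\D$. If $(v_k,d_k)=(v,q)$ and $k$ is large, then $q$ divides $b_k$ and, by (A),
\begin{align*}
\|T^{b_k}e_0-y\|&\le\big\|(\alpha-1)y+\kappa_q|\alpha|\|y\|e_{b_k}\big\|+(1+\kappa_q)\|v-\alpha y\|\\
&=\theta_q\|y\|+(1+\kappa_q)\|v-\alpha y\|.
\end{align*}
Letting $v$ tend to $\alpha y$, we see that $e_0$ is $\delta$-hypercyclic for $T^q$ for every $\delta>\theta_q$.

Now suppose that some $z$ is $\delta$-hypercyclic for $T^q$, with $\delta<\theta_q$. Fix $m$ such that $\delta+4\eta_m<\theta_q$. For each $j$ there is a multiple $n_j$ of $q$ such that $y_j:=T^{n_j}z$ satisfies
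\[\|y_j-s_je_{b_m}\|\le\delta s_j.\]
Then $\|y_j\|\le2s_j$ and $|e^*_{b_m}(y_j)|\ge(1-\delta)s_j\ge2\eta_m\|y_j\|$. So (B) and Remark \ref{window} apply.

Take a large $j$ with $q_j=q$ and $i_j\equiv\nu(z)\pmod q$, and write $k=k_j$. Then $\|v_k\|\in I_j$ and $b_k=n_j+\nu(z)\equiv i_j\pmod{q_j}$. By \eqref{rule}, $\theta_{d_k}\ge\theta_q$. Hence $q\in\mathcal Q$ and $r_k\ge\kappa_q|e^*_{b_m}(v_k)|$. Set $\alpha:=a_je^*_{b_m}(v_k)$. Looking at the coordinates $b_m$ and $b_k$ of $y_j$ and using \eqref{B1}, we obtain
\[\theta_qs_j\le\|(\alpha-s_j,\kappa_q\alpha)\|\le\|(\alpha-s_j,a_jr_k)\|\le\delta s_j+\eta_m\|y_j\|\le(\delta+2\eta_m)s_j.\]
This contradiction shows that $\tau(T^q)=\theta_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
After keeping only the basis vectors of even index and renorming, we may assume that $Z$ is isomorphic to $X\oplus Y$, where $X$ is as in Section \ref{sec rigidity} and $Y$ is infinite dimensional. We give $X\oplus Y$ the maximum norm. Let $U:Z\to X\oplus Y$ be an isomorphism, and fix $\kappa>0$ with $2\kappa\|U\|\|U^{-1}\|\le\eps$.

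Let $(v_k)_k$ list each element of $\D$ infinitely often, and let $r_k=\kappa\|v_k\|$. Let $(q_j,i_j)_j$ list each pair $(q,i)$ with $q\ge2$ and $0\le i<q$ infinitely often. We apply Theorem \ref{rigidity} with the rule
\begin{equation}\label{rule2}
\text{if }\|v_k\|\in I_j,\text{ then }b_k\not\equiv i_j\pmod{q_j}.
\end{equation}
Let $S$ be a mixing operator on $Y$, and let $R:=U^{-1}(T\oplus S)U$.

By Baire's theorem, there is $w\in Y$ such that $\{S^{b_k}w:v_k=v\}$ is dense in $Y$ for each $v\in\D$. By (A), the orbit of $(e_0,w)$ comes within $\kappa\|v\|$ of every $(v,y)\in\D\times Y$. Hence $T\oplus S$ is $2\kappa$-hypercyclic, and $R$ is $\eps$-hypercyclic.

Let $\Pi:Z\to X$ be the first component of $U$. It is onto, and $\Pi R=T\Pi$. By the open mapping theorem, there is $c>0$ such that $\psi_m:=e^*_{b_m}\circ\Pi$ has norm at least $c$ for all $m$.

Let $q\ge1$ and $\delta<1$, and suppose that $\xi$ is $\delta$-hypercyclic for $R^q$. Fix $m$ with $8\eta_m\|\Pi\|\le(1-\delta)c$, and a unit vector $u\in Z$ with $|\psi_m(u)|\ge(1+\delta)\|\psi_m\|/2$. Choose multiples $n_j$ of $q$ such that $\|R^{n_j}\xi-s_ju\|\le\delta s_j$. The vectors $y_j:=T^{n_j}\Pi\xi$ satisfy
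\[\|y_j\|\le2\|\Pi\|s_j\qquad\text{and}\qquad|e^*_{b_m}(y_j)|\ge(1-\delta)cs_j/2\ge2\eta_m\|y_j\|.\]
So (B) and Remark \ref{window} apply, and $\Pi\xi\in\A$.

If $q\ge2$, take a large $j$ with $q_j=q$ and $i_j\equiv\nu(\Pi\xi)\pmod q$. Then $\|v_{k_j}\|\in I_j$ and $b_{k_j}\equiv i_j\pmod{q_j}$, contrary to \eqref{rule2}. This proves (1).

For $q=1$ we have shown that, for every $\delta<1$, the $\delta$-hypercyclic vectors of $R$ lie in the meager set $\Pi^{-1}(\A)$. Now (2) and (3) follow from Proposition \ref{baire}.
\end{proof}

\begin{rem}
Our construction relies on a shift. We do not know whether Theorem \ref{general} holds on every separable infinite dimensional Banach space.
\end{rem}

\section{Rotations and inverses}\label{sec rotations}

Until the end of the proof of Theorem \ref{rotations} the scalars are complex, and arguments are taken in $(-\pi,\pi]$. Let $0<\alpha\le\pi/2$. We say that $E\subset\TT$ is \emph{$\alpha$-avoiding} if, for each $\zeta\in\TT$, there are infinitely many $n\in\N$ such that $|\arg(\zeta\lambda^n)|\ge\alpha$ for all $\lambda\in E$.

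\begin{prop}\label{avoiding}
Let $X$ be $c_0(\N)$ or $\ell^p(\N)$, let $\eps\in(0,1)$, and let $E=\bigcup_{l\ge1}E_l$, where each $E_l$ is $\alpha$-avoiding. There is an $\eps$-hypercyclic operator $T$ on $X$ such that $\tau(\lambda T)\ge\sin\alpha$ for all $\lambda\in E$.
\end{prop}

\begin{proof}
Let $(v_k)_k$ list $\D$, and let $\kappa=\eps/2$ and $r_k=\kappa\|v_k\|$. Let $(l_j,m_j)_j$ list each pair of positive integers infinitely often. We apply Theorem \ref{rigidity} with the following rule: if $\|v_k\|\in I_j$, $m_j<k$ and $e^*_{b_{m_j}}(v_k)\ne0$, then
\[\big|\arg\big(\lambda^{b_k}e^*_{b_{m_j}}(v_k)\big)\big|\ge\alpha\quad\text{for all }\lambda\in E_{l_j}.\]
By (A), $e_0$ is $\eps$-hypercyclic for $T$.

Let $\lambda\in E_l$, and suppose that $z$ is $\delta$-hypercyclic for $\lambda T$, with $\delta<\sin\alpha$. Fix $m$ with $\delta+4\eta_m<\sin\alpha$. For any $\mu\in\TT$ there are integers $n_j$ such that
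\[\|\lambda^{n_j}T^{n_j}z-\mu s_je_{b_m}\|\le\delta s_j.\]
As in the proof of Theorem \ref{powers}, (B) and Remark \ref{window} apply. The choice $\mu=1$ shows that $z\in\A$. Now take $\mu:=\lambda^{-\nu(z)}a(z)/|a(z)|$. Since $n_j=b_{k_j}-\nu(z)$, \eqref{B1} gives
\[|\xi_j-s_j|\le(\delta+2\eta_m)s_j,\qquad\text{where }\xi_j:=\frac{a_j|a(z)|}{a(z)}\,\lambda^{b_{k_j}}e^*_{b_m}(v_{k_j}).\]
In particular, $\xi_j\ne0$. Let $j$ tend to infinity with $(l_j,m_j)=(l,m)$. Our rule and $a_j\to a(z)$ give $|\arg\xi_j|\ge\alpha-o(1)$. Hence $|\xi_j-s_j|\ge(\sin\alpha-o(1))s_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rotations}]
(1) Let $x$ be $\eps$-hypercyclic for $T$, and fix $\delta,\delta'$ with $2\eps/(1-\eps)<\delta<\delta'<3\eps$. By Proposition \ref{returns}, the set $N(y):=\{n:\|T^nx-y\|\le\delta\|y\|\}$ is infinite for every $y\ne0$. Thus
\[E_y:=\{\lambda\in\TT:|\lambda^n-1|\ge\delta'-\delta\text{ for all }n\in N(y)\}\]
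is an $H$-set. If $\lambda\notin E_y$, some $n$ satisfies $\|\lambda^nT^nx-y\|\le\delta'\|y\|$. It suffices to let $y$ run through a countable dense set.

(2) If $\lambda\ne1$, then $\{\lambda\}$ is $\pi/2$-avoiding. Indeed, the sequence $(\zeta\lambda^n)_n$ is either dense in $\TT$ or periodic with mean zero. So it visits the closed left half-plane infinitely often. With Proposition \ref{avoiding}, this settles the case of a countable set.

Let $E$ be an $H$-set, with arc $I$ and sequence $(n_k)_k$. Fix $\alpha\in(0,\pi/2]$ such that $I$ has length greater than $2\alpha$. Let $\lambda_0\in\TT$ be different from every root of unity. Its powers are dense in $\TT$. By compactness, $\lambda_0$ has a neighbourhood $O$ with the following property: for each $\zeta\in\TT$ there is $i\in\N$ such that
\[\{\xi\in\TT:|\arg\xi|\le\alpha\}\subset\zeta\lambda^iI\quad\text{for all }\lambda\in O.\]
For $\lambda\in E\cap O$ we have $\zeta\lambda^{n_k+i}\notin\zeta\lambda^iI$ for all $k$. So $E\cap O$ is $\alpha$-avoiding. Countably many such sets $O$, together with the roots of unity, cover $\TT$. Hence $E\setminus\{1\}$ is a countable union of $\alpha$-avoiding sets, and we may take $c=\sin\alpha$.
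\end{proof}

Inverses are easier. We use a direct sum of shifts which cannot all be small at the same time, a device due to Salas \cite{Sa} and also used by Feldman \cite{F2}.

\begin{prop}\label{inverse}
For every $\eps\in(0,1)$ there is an invertible $\eps$-hypercyclic operator $T$ on the Hilbert space such that $\tau(T^{-1})=1$.
\end{prop}

\begin{proof}
Fix $N\in\N$ and $\eps'$ with $N^{-1/2}<\eps'<\eps$. For $1\le l\le N$, set $w_l(n):=2^n$ if $n\le0$. For $k\ge1$ and $|n-k^2|\le k$, set
\[w_l(n):=\begin{cases}1&\text{if }k\equiv l\pmod N,\\2^{|n-k^2|-k}&\text{otherwise.}\end{cases}\]
Consider the Hilbert space of families $x=(x_l(n))_{1\le l\le N,\,n\in\Z}$ with $\|x\|^2=\sum_{l,n}|x_l(n)|^2w_l(n)^2<\infty$, and let $(Tx)_l(n):=x_l(n+1)$. Consecutive weights have ratio in $[1/2,2]$, so $T$ is bounded and invertible.

If $x$ is finitely supported, then $T^nx\to0$. If moreover $x_l=0$, then $T^{-k^2}x\to0$ along $k\equiv l\pmod N$. Every $y$ lies within $N^{-1/2}\|y\|$ of one of the subspaces $\{x:x_l=0\}$. Take distinct finitely supported vectors $y_k$ which are dense in the union of these subspaces, and an increasing sequence $(n(k))_k$ with $T^{-n(k)}y_k\to0$. The $\eps'$-Hypercyclicity Criterion then shows that $T$ is $\eps$-hypercyclic.

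Suppose that $z$ is $\delta$-hypercyclic for $T^{-1}$, with $\delta<1$. No component $z_l$ can vanish, so there are $n_l$ with $z_l(n_l)\ne0$. For some $c>0$ and all $n\ge0$,
\[\|T^{-n}z\|\ge\max_l|z_l(n_l)|\,w_l(n+n_l)\ge c\max_lw_l(n)=c.\]
But the orbit of $z$ must contain arbitrarily small vectors.
\end{proof}

\section{Comparison of the two criteria}\label{sec criterion}

Tapia-Garc\'ia \cite[Section 5]{T} proved that a variant of his criterion, in which every approximating vector is treated along the whole sequence $(n(k))_k$, implies the Hypercyclicity Criterion. Theorem \ref{criteria} says that, for hypercyclic operators, the criterion itself already does.

Assume that $T$ satisfies the $\eps$-Hypercyclicity Criterion, and let $\delta>\eps$. Approximating $h_k$ by an element of $\D_1$, we obtain the following property.
\begin{enumerate}
\item[($\mathcal P$)] For every $y\ne0$, every finite set $F\subset\D_1$ and every $\eta>0$, there are $n\in\N$ and $h\in\D_1$ such that $\|h\|<\eta$, $\|T^nx\|<\eta$ for all $x\in F$, and $\|T^nh-y\|\le\delta\|y\|$.
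\end{enumerate}

\begin{proof}[Proof of Theorem \ref{criteria}]
One implication is proved in \cite[Section 3]{T}. For the other one, we use ($\mathcal P$) with some $\delta\in(\eps,1)$. Let $U,V,W$ be nonempty open sets with $0\in W$. Fix $u\in U\cap\D_1$, $y\in V\setminus\{0\}$ and $\eta>0$. Choose $m\ge1$ with $\delta^m\|y\|<\eta$.

Starting from $y^{(0)}:=y$, we apply ($\mathcal P$) repeatedly to find $n_i\in\N$ and $h^{(i)}\in\D_1$, $1\le i\le m$, such that
\[y^{(i)}:=y^{(i-1)}-T^{n_i}h^{(i)}\quad\text{satisfies}\quad\|y^{(i)}\|\le\delta\|y^{(i-1)}\|.\]
We stop earlier if some $y^{(i)}$ vanishes. We also require that $\|h^{(i)}\|$, $\|T^{n_i}u\|$ and $\|T^{n_i}h^{(l)}\|$, for $l\ne i$, are less than $\eta/m^2$. For $l<i$ this is obtained by including $h^{(l)}$ in $F$ at step $i$. For $l>i$ it is obtained by taking $h^{(l)}$ small enough. With $Q:=\sum_iT^{n_i}$ and $h:=\sum_ih^{(i)}$, we have
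\[\|h\|<\eta,\qquad\|Qu\|<\eta,\qquad\|Qh-y\|<2\eta.\]
So, if $\eta$ is small, then $h\in W$, $Qu\in W$ and $Qh\in V$.

Let $x$ be a hypercyclic vector. The above conditions are open, so there are $i,l\in\N$ with
\[T^ix\in U,\qquad T^iQx\in W,\qquad T^lx\in W,\qquad T^lQx\in V.\]
Choose $n$ with $T^nx$ so close to $Qx$ that $T^iT^nx\in W$ and $T^lT^nx\in V$. Then $T^n(U)$ meets $W$ and $T^n(W)$ meets $V$. Hence $T$ satisfies the Hypercyclicity Criterion.
\end{proof}

\section{Elementary results}

\begin{prop}\label{baire}
Let $0<\delta<\delta'<1$, and assume that the set of $\delta'$-hypercyclic vectors of $T$ is meager. Then the set of its $\delta$-hypercyclic vectors is nowhere dense, and $T$ does not satisfy the $\delta$-Hypercyclicity Criterion.
\end{prop}

\begin{proof}
Fix $\rho\in(\delta,\delta')$ and a countable dense set $D\subset X\setminus\{0\}$. The sets
\[O_y:=\{z:\|T^nz-y\|<\rho\|y\|\text{ for some }n\},\qquad y\in D,\]
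are open. Their intersection consists of $\delta'$-hypercyclic vectors, so it is meager. By Baire's theorem, the sets $O_y$ cannot all be dense in one nonempty open set. Each of them contains the $\delta$-hypercyclic vectors, which proves the first claim. If $T$ satisfied the $\delta$-Hypercyclicity Criterion, then ($\mathcal P$), applied with a constant in $(\delta,\rho)$, would give points $u+h\in O_y$ arbitrarily close to any $u\in\D_1$. So every $O_y$ would be dense in $X$.
\end{proof}

The next argument is a variant of one in \cite{BGM}.

\begin{prop}\label{returns}
Let $x$ be $\eps$-hypercyclic for $T$, with $\eps<1$, and let $\delta>2\eps/(1-\eps)$. For every $y\ne0$ there are infinitely many $n$ such that $\|T^nx-y\|\le\delta\|y\|$.
\end{prop}

\begin{proof}
Let $N\in\N$, and let $F$ be the span of $y,x,Tx,\dots,T^Nx$. Since $F$ is finite dimensional, there is a unit vector $e$ at distance $1$ from $F$. Put $\beta:=\delta\|y\|/2$ and $y':=y+\beta e$. Then $\eps\|y'\|\le\eps(\|y\|+\beta)<\beta$, so some $n$ satisfies $\|T^nx-y'\|<\beta$. It follows that $T^nx\notin F$, whence $n>N$, and that $\|T^nx-y\|<2\beta=\delta\|y\|$.
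\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S. I. Ansari, \emph{Hypercyclic and cyclic vectors}, J. Funct. Anal. \textbf{128} (1995), 374--383.

\bibitem{BGM} C. Badea, S. Grivaux and V. M\"uller, \emph{Epsilon-hypercyclic operators}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 1597--1606.

\bibitem{B1} F. Bayart, \emph{Epsilon-hypercyclic operators on a Hilbert space}, Proc. Amer. Math. Soc. \textbf{138} (2010), 4037--4043.

\bibitem{B2} F. Bayart, \emph{$\eps$-hypercyclic operators that are not $\delta$-hypercyclic for $\delta<\eps$}, J. Math. Anal. Appl. \textbf{529} (2024), 127278.

\bibitem{BM1} F. Bayart and \'E. Matheron, \emph{Hypercyclic operators failing the Hypercyclicity Criterion on classical Banach spaces}, J. Funct. Anal. \textbf{250} (2007), 426--441.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge Tracts in Mathematics 179, Cambridge University Press, 2009.

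\bibitem{BG} L. Bernal-Gonz\'alez and K.-G. Grosse-Erdmann, \emph{The Hypercyclicity Criterion for sequences of operators}, Studia Math. \textbf{157} (2003), 17--32.

\bibitem{Co} G. Costakis, \emph{On a conjecture of D. Herrero concerning hypercyclic operators}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 179--182.

\bibitem{RR} M. de la Rosa and C. Read, \emph{A hypercyclic operator whose direct sum $T\oplus T$ is not hypercyclic}, J. Operator Theory \textbf{61} (2009), 369--380.

\bibitem{FPPR} V. V. F\'avaro, D. Pellegrino, J. V. A. Pinto and G. Ribeiro, \emph{The endpoint problem for $\eps$-hypercyclicity}, arXiv:2509.09406.

\bibitem{F1} N. S. Feldman, \emph{Perturbations of hypercyclic vectors}, J. Math. Anal. Appl. \textbf{273} (2002), 67--74.

\bibitem{F2} N. S. Feldman, \emph{$n$-weakly hypercyclic and $n$-weakly supercyclic operators}, J. Funct. Anal. \textbf{263} (2012), 2255--2299.

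\bibitem{Gr} S. Grivaux, \emph{Hypercyclic operators, mixing operators, and the bounded steps problem}, J. Operator Theory \textbf{54} (2005), 147--168.

\bibitem{KL} A. S. Kechris and A. Louveau, \emph{Descriptive set theory and the structure of sets of uniqueness}, London Math. Soc. Lecture Note Series 128, Cambridge University Press, 1987.

\bibitem{LM} F. Le\'on-Saavedra and V. M\"uller, \emph{Rotations of hypercyclic and supercyclic operators}, Integral Equations Operator Theory \textbf{50} (2004), 385--391.

\bibitem{Pe} A. Peris, \emph{Multi-hypercyclic operators are hypercyclic}, Math. Z. \textbf{236} (2001), 779--786.

\bibitem{R} C. J. Read, \emph{A solution to the invariant subspace problem on the space $\ell_1$}, Bull. London Math. Soc. \textbf{17} (1985), 305--317.

\bibitem{Sa} H. N. Salas, \emph{Hypercyclic weighted shifts}, Trans. Amer. Math. Soc. \textbf{347} (1995), 993--1004.

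\bibitem{Sh} S. Shkarin, \emph{Orbits of coanalytic Toeplitz operators and weak hypercyclicity}, arXiv:1210.3191.

\bibitem{T} S. Tapia-Garc\'ia, \emph{An epsilon-hypercyclicity criterion and its application on classical Banach spaces}, arXiv:2103.08075.

\end{thebibliography}

\end{document}
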